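\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\bexp}{\overline{\exp}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\rK}{\widetilde K}
\newcommand{\rKU}{\widetilde{KU}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The $K$--theory of finite subset spaces of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exp_kX$ be the space of non-empty subsets of $X$ with at most $k$ points, and let $p$ be an odd prime. We (1) show that once $2$ is inverted $\exp_kX$ is stably a wedge of two truncated symmetric products, for every finite connected complex $X$; (2) calculate the mod $p$ $K$--theory of $\exp_kS^n$ for all $k$ and $n$, together with the maps induced by the inclusions; (3) do the same for $\exp_kS^2$ in every Morava $K$--theory; and (4) extend (2) to every finite suspension with torsion-free $p$--adic $K$--theory, where the answer depends only on the elementary divisors of the Adams operation $\psi^p$. In particular the mod $p$ $K$--theory of $\exp_kS^n$ has rank of order $k^{n-1}$. For $n=2t+1$ every reduced class dies when $p^t+1$ more points are allowed, and this is sharp; for $n$ even there is no such bound.
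\end{abstract}

\section{Introduction}

\subsection{Finite subset spaces}

The $k$th finite subset space $\exp_kX$ of a space $X$ is the quotient of $X^k$ in which two tuples are identified when they have the same set of entries. These spaces go back to Borsuk and Ulam~\cite{BU}. They compactify the unordered configuration spaces of a closed manifold, and their union over $k$ is the Ran space of~\cite{BD}. For connected $X$ the union is weakly contractible. The problem is therefore to describe the individual stages, and to say how long their homology classes survive.

We shall need three related spaces. Given a basepoint $*$, let $\exp_k(X,*)$ consist of the subsets containing $*$, and put
\[
\bexp_kX=\exp_kX/\exp_k(X,*).
\]
The truncated symmetric product $\TP^kX$ is the quotient of $X^k$ in which two tuples are identified when they define the same $0$--cycle mod $2$; see~\cite{Kallel}. Thus two colliding points merge in $\exp_kX$ and annihilate in $\TP^kX$. Adding the basepoint includes $\TP^kX$ in $\TP^{k+1}X$.

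\subsection{Known and new results on $\exp_kS^n$}

Bott~\cite{Bott} identified $\exp_3S^1$ with the $3$--sphere, and the homotopy types for the circle are known for all $k$.

\begin{theorem}[Tuffley~\cite{T1}]\label{th.circle}
Both $\exp_{2m-1}S^1$ and $\exp_{2m}S^1$ are homotopy equivalent to $S^{2m-1}$, and the inclusion of the first in the second has degree two.
\end{theorem}

For $S^2$, Tuffley~\cite{T2} found the rational homology and the top three integral groups. General results on connectivity and rational homotopy type appear in~\cite{FT,KS,MS}. For arbitrary spheres Mostovoy has found the top $n$ integral homology groups, as well as the following.

\begin{theorem}[Mostovoy~\cite{Mostovoy}]
For $k\geq2$ the space $\exp_kS^n$ has the rational homology of $S^{kn}\vee S^{(k-1)n}$ if $n$ is even, and of $S^{\lceil k/2\rceil(n+1)-1}$ if $n$ is odd.
\end{theorem}

Nearly everything about these spaces is therefore torsion. Our aim is to calculate the part of it seen by mod $p$ $K$--theory. We begin with a result on stable homotopy types that holds for any complex.

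\begin{theorem}\label{th.split}
Let $X$ be a finite connected based complex. There are equivalences
\[
\Sigma^\infty\exp_{k+1}(X,*)\simeq\Sigma^\infty\bexp_kX,
\]
and after inverting $2$ there are equivalences
\[
\Sigma^\infty\exp_{k+1}(X,*)\simeq\Sigma^\infty\TP^kX,\qquad
\Sigma^\infty\exp_kX\simeq\Sigma^\infty(\TP^kX\vee\TP^{k-1}X).
\]
All three are natural in $X$ and compatible with the inclusions. Under the third, $\exp_kX\to\exp_{k+1}X$ is the identity on $\TP^kX$ and the inclusion $\TP^{k-1}X\to\TP^{k+1}X$ on the other summand.
\end{theorem}

Since $\TP^kS^1\cong\mathbf{R}P^k$, this recovers the odd spheres of Theorem~\ref{th.circle}, stably and away from $2$.

Now fix an odd prime $p$, and let $K$ be either mod $p$ complex $K$--theory or a Morava $K$--theory $K(h)$, $1\leq h<\infty$. Setting the periodicity element equal to $1$ makes $K_*Y$ a $\Z/2$--graded vector space over $\Fp$. We record the ranks in the series
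\[
\Pi(X)=\sum_{k\geq1}\bigl(\dim\rK_0(\exp_kX)+\eps\dim\rK_1(\exp_kX)\bigr)q^k,\qquad \eps^2=1.
\]
To record the maps, let $\tau$ act by inclusion on
\[
M(X)=\bigoplus_{k\geq0}\rK_*(\exp_{k+1}(X,*)),
\]
where the $k$th summand has weight $k$. Say that $X$ has \emph{profile} $\Phi_1,\Phi_2,\ldots$ if $M(X)$ is a sum of modules $\Fp[\tau]/(\tau^\ell)$, and the generators of the summands of length $\ell$ are counted, by weight and parity, by the series $(\Phi_\ell-\Phi_{\ell+1})/(1+\eps q^\ell)$. By Theorem~\ref{th.split} the profile determines the ranks of all the maps $K_*(\exp_kX)\to K_*(\exp_{k'}X)$, and
\begin{equation}\label{eq.series}
\Pi(X)=\frac{1+q}{1-q}\sum_{\ell\geq1}\frac{1-q^\ell}{1+\eps q^\ell}\,(\Phi_\ell-\Phi_{\ell+1}).
\end{equation}

Two families of profiles occur. The first depends on an integer $t\geq0$:
\begin{equation}\label{eq.odd}
\Phi_\ell=\prod_{\substack{0\leq i\leq t\\ p^i\geq\ell}}\frac{1+\eps q^{p^i}}{1-q^{2p^i}}
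\prod_{\substack{1\leq i\leq t\\ p^i\geq\ell}}\frac{1+\eps q^{2p^i}}{1-q^{p^i}}.
\end{equation}
The second depends on integers $\lambda,\mu\geq1$. Define
\[
g_i=\begin{cases}0&i<0,\\ p^i&0\leq i\leq\mu,\\ p^i-p^{i-\mu}+g_{i-\lambda-\mu}&i>\mu,\end{cases}
\qquad\qquad f_i=p^i-g_{i-\lambda}\quad(i\geq1).
\]
Given $\ell$, let $r\geq0$ be least with $g_r\geq\ell$, let $s\geq1$ be least with $f_s\geq\ell$, and put
\begin{equation}\label{eq.even}
\Phi_\ell=\frac{\displaystyle\prod_{r\leq i<s+\mu}(1+\eps q^{p^i+g_i})\prod_{s\leq i<r+\lambda}(1+\eps q^{p^i+g_{i-\lambda}})}
{\displaystyle\prod_{r\leq i<r+\lambda}(1-q^{p^i})\prod_{s\leq i<s+\mu}(1-q^{2p^i})}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{th.main}
In mod $p$ $K$--theory, $S^{2t+1}$ has profile~\eqref{eq.odd}, and $S^{2t}$, $t\geq1$, has profile~\eqref{eq.even} with $\lambda=\mu=t$.
\end{theorem}

For example, writing $m=\lfloor(k-1)/p\rfloor$, equation~\eqref{eq.series} gives
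\[
\dim\rK_*(\exp_kS^3)=1+m(m+1)+2\Bigl\lfloor\frac{k+p}{2p}\Bigr\rfloor+2\Bigl\lfloor\frac{k+p-1}{2p}\Bigr\rfloor .
\]
For the $2$--sphere the calculation can be made at every height.

\begin{theorem}\label{th.morava}
In the Morava $K$--theory $K(h)$, the sphere $S^2$ has profile~\eqref{eq.even} with $\lambda=1$ and $\mu=h$.
\end{theorem}

These formulae have some simple consequences.

\begin{corollary}\label{cor.growth}
As $k\to\infty$ the rank of the mod $p$ $K$--theory of $\exp_kS^n$ lies between two positive multiples of $k^{n-1}$, and the rank of $K(h)_*(\exp_kS^2)$ lies between two positive multiples of $k^h$.
\end{corollary}

\begin{corollary}\label{cor.delay}
The inclusions $\exp_kS^{2t+1}\to\exp_{k+m}S^{2t+1}$ vanish in reduced mod $p$ $K$--theory for all $k$ if and only if $m\geq p^t+1$. For a sphere of positive even dimension no $m$ has this property.
\end{corollary}

Finally, the spheres determine the answer for many other spaces. Write $KU$ for $p$--completed $K$--theory. Let $X$ be a finite connected suspension such that $KU^*(X)$ is torsion-free. Form a wedge of spheres $X'$ with one $S^{2e+2}$ for each elementary divisor $p^e$ of $\psi^p/p$ on $\rKU{}^0(X)$, and one $S^{2e+1}$ for each elementary divisor $p^e$ of $\psi^p/p$ on $\rKU{}^0(\Sigma X)$. Divisors with $e=0$ are included.

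\begin{theorem}\label{th.susp}
For every $k$ we have $KU_*(\exp_kX)\cong KU_*(\exp_kX')$. The profile of $X$ in mod $p$ $K$--theory is the termwise product of the profiles of the spheres in $X'$.
\end{theorem}

The proof of Theorem~\ref{th.main} uses a spectral sequence whose differentials are forced by the fact that it converges to zero. Mostovoy argues in this way over $\mathbf{Q}$, where only the first differential occurs. Here there may be infinitely many, and we control them by a Hopf algebra structure and an extra grading. The argument, and the recursion for $g_i$, resemble the calculation of the topological Hochschild homology of connective $K$--theory by McClure and Staffeldt~\cite{McS}. The first page is found in section~\ref{sec.sym}. That step parallels the work of Langsetmo~\cite{Lang} and Yamaguchi~\cite{Yam} on iterated loop spaces of spheres, and we include it in order to have the Hopf algebras in the form we need.

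\begin{remark}
These results fall short of a determination of the homotopy type of $\exp_kS^n$ for $n\geq2$. We also make no $K$--theory calculation at the prime $2$, or at heights $h\geq2$ when $n\geq3$.
\end{remark}

\subsection{Notation and terminology}

An \emph{algebra} in spectra is a non-negatively graded $E_\infty$ algebra, and limits and colimits of algebras are homotopy limits and colimits. We write $\Sp$ for the sphere spectrum and $\Sp[N]=\Sigma^\infty_+N$ for the algebra of a commutative monoid $N$. In particular $\Sp[x]$ is the algebra of the free commutative monoid on $x$.

If $B$ is an algebra over $C$ and $X$ is a simplicial set, then $X\otimes B$ is the realisation of the levelwise smash powers of $B$ over $C$. This is the higher Hochschild construction of~\cite{Pir}. If $B$ is augmented and $X$ is based we put
\[
X\odot B=(X\otimes B)\wedge_BC .
\]
This is the tensor of $B$ with $X$ in the pointed category of augmented $C$--algebras. It preserves colimits in each variable and commutes with change of base, and it is a cogroup when $X$ is a suspension. The \emph{cofibre} of a map $B'\to B$ in this category is $B\wedge_{B'}C$.

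A \emph{Hopf algebra} is a commutative and cocommutative Hopf algebra over $\Fp$ with a parity, which governs signs, and a degree $j\geq0$, for which it is connected and of finite type. Its graded dual is written $H^\vee$. We use the standard facts in~\cite{MM}, notably that a Hopf algebra is free over each Hopf subalgebra.

\section{Finite subset spaces split stably away from two}

\subsection{A ring spectrum model for $\exp_kX$}

Give $\tau$, $x$ and $u$ weight one, and consider the algebras of two commutative monoids,
\[
R=\Sp[\tau,x\mid x^2=\tau x],\qquad R'=\Sp[\tau,u\mid u^2=\tau^2].
\]
We work over $\Sp[\tau]$, and each of these is a free module of rank two. For a finite set $I$ the smash power $I\otimes R$ is therefore again the algebra of a monoid. Its elements of weight $k$ are
\[
\tau^{k-|\Lambda|}\prod_{i\in\Lambda}x_i,\qquad \Lambda\subseteq I,\quad|\Lambda|\leq k .
\]
The relation $x^2=\tau x$ says that a map of finite sets sends $\Lambda$ to its image. For $R'$ it instead pushes $\Lambda$ forward as a cycle mod $2$. Realisation commutes with finite products and colimits, so
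\begin{equation}\label{eq.model}
(X\otimes R)_k=\Sigma^\infty_+(\exp_kX\sqcup\{\emptyset\}),\qquad
(X\otimes R')_k=\Sigma^\infty_+(\TP^kX\sqcup\TP^{k-1}X),
\end{equation}
with $\tau$ acting by inclusion.

For based $I$, the algebras $I\otimes R$ and $I\otimes R'$ are free over the factor indexed by the basepoint. We may therefore also read off the based constructions level by level. Discarding the unit summand, their weight $k$ parts are
\begin{equation}\label{eq.based}
\begin{array}{ll}
\Sigma^\infty\exp_{k+1}(X,*)&\text{for $X\odot R$ with the augmentation $x\mapsto\tau$,}\\[2pt]
\Sigma^\infty\bexp_kX&\text{for $X\odot R$ with the augmentation $x\mapsto0$,}\\[2pt]
\Sigma^\infty\TP^kX&\text{for $X\odot R'$ with the augmentation $u\mapsto\tau$.}
\end{array}
\end{equation}
In the last line a cycle with at most $k$ points other than $*$ is regarded as a point of $\TP^kX$ by adding $*$ when the parity requires it.

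\subsection{The stable splitting}

\begin{proof}[Proof of Theorem~\ref{th.split}]
The two augmentations of $R$ give a map of $\Sp[\tau]$--algebras
\[
R\longrightarrow\Sp[\tau]\times_{\Sp}\Sp[\tau],\qquad x\mapsto(\tau,0),
\]
where $\Sp$ is concentrated in weight zero. In weight $k\geq1$ it sends the basis $\tau^k$, $\tau^{k-1}x$ to $(\tau^k,\tau^k)$, $(\tau^k,0)$, so it is an equivalence. Exchanging the factors is then an automorphism of $R$ that exchanges the augmentations. By~\eqref{eq.based} this proves the first assertion.

Now invert $2$. Let $\gamma$ generate the group $C_2$. Localisation at the idempotent $(1-\gamma)/2$ is an $E_\infty$ map $\Sp[C_2]\to\Sp$ with $\gamma\mapsto-1$. Composing it with the monoid map $u\mapsto\gamma\tau$ gives an $\Sp[\tau]$--algebra map $R'\to\Sp[\tau]$ with $u\mapsto-\tau$. We also have the map $u\mapsto\tau$. An algebra map to $\Sp$ is determined by its weight zero part, so the space of $\Sp[\tau]$--algebra maps $R'\to\Sp$ is contractible. Our two maps thus combine to give
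\[
R'\longrightarrow\Sp[\tau]\times_{\Sp}\Sp[\tau]\simeq R,\qquad u\mapsto(\tau,-\tau)=2x-\tau .
\]
This is an equivalence since $2$ is invertible, and it matches the augmentation $u\mapsto\tau$ with $x\mapsto\tau$. The second assertion follows from~\eqref{eq.based}. The third follows from~\eqref{eq.model} on taking the cofibres of the maps of spectra induced by $*\to X$. All the equivalences are linear over $\Sp[\tau]$, which gives the compatibility with inclusions.
\end{proof}

\subsection{A second grading for suspensions}

From now on $R$ has the augmentation $x\mapsto0$ and $P(X)=X\odot R$, so that
\[
K_*P(X)=\Fp[\tau]\oplus M(X).
\]
We compare $P(X)$ with the algebra of reduced symmetric products,
\[
A(X)=X\odot\Sp[x]=\bigvee_{j\geq0}\Sigma^\infty\bigl(X^{\wedge j}/S_j\bigr),
\]
graded by the degree $j$. Let $y$ have weight two and augmentation zero, and let $R_0$ be the cofibre of
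\[
\alpha\colon\Sp[\tau,y]\to\Sp[\tau,x],\qquad y\mapsto\tau x .
\]
This map preserves a bigrading $(j,b)$, with weight $k=j+b$, in which
\[
|x|=(1,0),\qquad|y|=(1,1),\qquad|\tau|=(0,1).
\]

\begin{lemma}\label{lem.linear}
If $X$ is a suspension then $P(X)\simeq X\odot R_0$ as $\Sp[\tau]$--algebras. Moreover:
\begin{enumerate}
\item[(a)] $P(X)[\tau^{-1}]\simeq\Sp[\tau^{\pm1}]$;
\item[(b)] $P(X)/\tau\simeq A(X)\wedge A(\Sigma X)$ as cogroups, with the first factor on the line $b=0$ and the second on the line $b=j$;
\item[(c)] $KU\wedge P(X)$ depends only on the graded $KU$--algebra $KU\wedge A(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha'\colon\Sp[\tau,y]\to\Sp[\tau,x]$ send $y$ to $x^2$. The coequaliser of $\alpha$ and $\alpha'$ maps to $R$. Its integral homology is that of the Koszul complex of the non-zero-divisor $x^2-\tau x\in\Z[\tau,x]$, so this map is an equivalence. Hence $P(X)$ is the coequaliser of $X\odot\alpha$ and $X\odot\alpha'$.

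The space $\bigvee_jX^{\wedge j}/S_j$ is the free commutative monoid on $X$ with respect to the smash product, and $X\odot\alpha'$ comes from the monoid map extending the diagonal $X\to X^{\wedge2}/S_2$. For a suspension this diagonal is null-homotopic. A null-homotopy extends to a homotopy of monoid maps, so $X\odot\alpha'$ is homotopic to the trivial map of augmented algebras. Thus $P(X)$ is the cofibre of $X\odot\alpha$, which is $X\odot R_0$.

The map $\alpha$ becomes an equivalence when $\tau$ is inverted, giving (a). It becomes trivial modulo $\tau$, so $R_0/\tau\simeq\Sp[x]\wedge(S^1\odot\Sp[y])$, giving (b). For (c), regard a module over $\Sp[\tau]$ as an object with an increasing filtration by $b$. Any graded algebra $A$ has two natural multiplicative filtrations, in which $A_j$ enters at stage $j$ and at stage $0$ respectively. There is a natural map from the first to the second. For $A=A(X)$ this map is $X\odot\alpha$, and the construction commutes with smashing with $KU$.
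\end{proof}

\section{The $K$--theory of reduced symmetric products}\label{sec.sym}

\subsection{Some Hopf algebras}

We begin with two standard observations.

\begin{lemma}\label{lem.hopf}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item[(a)] $H$ is the tensor product of an exterior algebra on odd primitives and the quotient of $H$ by the ideal generated by its odd elements.
\item[(b)] Let $d\neq0$ be a derivation and coderivation of $H$ that preserves $j$. In the least degree in which $d\neq0$, it kills decomposables and takes primitive values.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hopf endomorphisms of $H$ form a ring under convolution and composition, in which $2$ is a unit because it acts invertibly on indecomposables. If $\sigma$ is the parity involution, the idempotents $(1\pm\sigma)/2$ split $H$ as $H^+\otimes H^-$. The factor $H^+$ is even. On $H^-$ the involution is the antipode, so all primitives and indecomposables are odd, and $H^-$ is exterior on its primitives. This proves (a). Part (b) follows at once from the formulae for $d$ on a product and on a coproduct.
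\end{proof}

The \emph{height} of an element $x$ is the least $N\leq\infty$ with $x^N=0$. Let $[a,c]$ be an interval of integers, possibly empty or with $c=\infty$. We say that an even Hopf algebra $B$ has \emph{type} $([a,c],N)$ if there is a sequence of quotients
\[
B=B_a,\qquad B_{i+1}=B_i/(x_i)\quad(a\leq i\leq c)
\]
with the following properties. Each $B_i$ vanishes in degrees $0<j<p^i$, and is spanned in degree $p^i$ by an element $x_i$ of height $N$; and $B_{c+1}=\Fp$ if $c$ is finite. Each $x_i$ is primitive in $B_i$, so $B_r$ has Poincar\'e series
\begin{equation}\label{eq.type}
\prod_{r\leq i\leq c}\frac{1-q^{Np^i}}{1-q^{p^i}},\qquad\text{where }q^\infty=0 .
\end{equation}

Our examples come from the Hopf algebra $W=\Fp[x_0,x_1,\ldots]$ representing the additive group of $p$--typical Witt vectors, with $x_i$ in degree $p^i$. Recall that $p=VF$ on Witt vectors in characteristic $p$, where $F$ raises the coordinates to the $p$th power and $V$ shifts them. Recall also that $W^\vee\cong W$, by an isomorphism exchanging $F$ and $V$~\cite[Chapter III]{Dem}. Under this duality the quotient $W/(x_0^{p^t},x_1^{p^t},\ldots)$ corresponds to the subalgebra $\Fp[x_0,\ldots,x_{t-1}]$.

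\subsection{A presentation with two cells}

In this subsection and the next all algebras are over $KU$, and are $p$--completed in each degree. Their homotopy groups are $\Z/2$--graded $\theta$--rings in the sense of Bousfield~\cite{Bous}. Thus there is an operation $\theta$ on $\pi_0$ such that $\psi(x)=x^p+p\theta(x)$ is a ring homomorphism, and there is an additive operation $\psi$ on $\pi_1$. They satisfy
\[
\theta(xy)=\psi(x)\theta(y)+\theta(x)y^p\quad(x,y\text{ even}),\qquad
\theta(xy)=\psi(x)\psi(y)\quad(x,y\text{ odd}),
\]
and $\theta(x+y)=\theta(x)+\theta(y)$ when $xy=0$. On $KU^0(X)$ the operation $\psi$ is the Adams operation $\psi^p$, while on $\rKU{}^{-1}(X)=\rKU{}^0(\Sigma X)$ it is $\psi^p/p$.

By McClure's theorem (\cite[Chapter IX]{BMMS}, or \cite[Theorem 6.14]{BF}) the free $E_\infty$ algebra $\Free(x)$ on a class in $\pi_0$ has even homotopy, with
\[
\pi_0\Free(x)=\Z_p[x,\theta x,\theta^2x,\ldots].
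\]
Another set of polynomial generators is defined by $\psi^m(x)=\sum_{i\leq m}p^ix_i^{p^{m-i}}$. With $x$ primitive, these identify the mod $p$ reduction with the Hopf algebra $W$.

We use the method of attaching $E_\infty$ cells from Hopkins~\cite{Hop}. Let $x$ have degree $1$ and $z$ degree $p$, and map $\Free(z)\to\Free(x)$ by $z\mapsto\theta x$. The target is free over the source, and the cofibre has even homotopy with $\pi_0=\Z_p[x]$. In $KU\wedge\Sp[x]$ the extended power of $x$ is given by the collapse $BS_p\to*$, as it is for the element $1$. So $\theta x=\theta(1)x^p=0$ there, and $KU\wedge\Sp[x]$ is the cofibre. Applying $X\odot-$ we obtain a cofibre sequence
\begin{equation}\label{eq.cells}
\cU(X)\stackrel{\phi}{\longrightarrow}\cV(X)\longrightarrow KU\wedge A(X),
\end{equation}
in which $\cU(X)$ and $\cV(X)$ are free on the module $KU\wedge X$, placed in degrees $p$ and $1$ respectively.

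\begin{lemma}\label{lem.matrix}
Let $X$ be a finite suspension with $KU^*(X)$ torsion-free. Let $(c_{ij})$ be the matrix of $\psi^p/p$ in a homogeneous basis $(\xi_i)$ of $\rKU{}^0(X)\oplus\rKU{}^0(\Sigma X)$. If $z_i$ and $x_i$ are the dual generators of $\cU(X)$ and $\cV(X)$, then
\[
\phi(z_i)=\sum_jc_{ij}\,\psi(x_j).
\]
In particular $\phi(z)=p^{\lfloor(n-1)/2\rfloor}\psi(x)$ when $X=S^n$.
\end{lemma}

\begin{proof}
By adjunction, the restriction of $\phi$ to $KU\wedge X$ is the class $\theta(\xi)$, where $\xi=\sum x_j\xi_j$ is the tautological class in $\pi_0$ of the function algebra $\cV(X)^{X_+}$. Products of reduced classes vanish on a suspension. So $\theta$ is additive on this sum, and the product formulae give $\theta(x_j\xi_j)=\psi(x_j)\cdot(\psi^p/p)(\xi_j)$ in either parity.
\end{proof}

\begin{corollary}\label{cor.wedge}
With $X$ and $X'$ as in Theorem~\ref{th.susp}, we have $KU\wedge P(X)\simeq KU\wedge P(X')$ as augmented algebras over $KU\wedge\Sp[\tau]$.
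\end{corollary}

\begin{proof}
The operation $\psi$ is $\Z_p$--linear, and we may change the bases $(z_i)$ and $(x_i)$ independently. The matrix $(c_{ij})$ is rationally invertible, and we put each of its two blocks in Smith normal form. This identifies $\phi$ with the corresponding map for $X'$. Hence $KU\wedge A(X)\simeq KU\wedge A(X')$, and Lemma~\ref{lem.linear}(c) applies.
\end{proof}

\subsection{Mod $p$ $K$--theory for all spheres}

\begin{lemma}\label{lem.heightone}
Let $K$ be mod $p$ $K$--theory. There are isomorphisms of Hopf algebras
\[
K_*A(S^{2t})\cong B\otimes\Lambda(w_1,\ldots,w_{t-1}),\qquad
K_*A(S^{2t+1})\cong C\otimes\Lambda(y_0,\ldots,y_t),
\]
where $w_i$ and $y_i$ are odd primitives of degree $p^i$, and the even factors and their duals have the following types:
\[
B\colon([0,\infty],p^t),\qquad B^\vee\colon([0,t-1],\infty),\qquad
C\colon([1,t],\infty),\qquad C^\vee\colon([1,\infty],p^t).
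\]
\end{lemma}

\begin{proof}
Write $\cU_n\to\cV_n\to\mathcal A_n$ for the sequence~\eqref{eq.cells} with $X=S^n$, and write $K_*$ for the mod $p$ homotopy of a $KU$--module.

Let $n=2t$. Then $K_*\cV_n=W$, and $K_*\cU_n=W'$ is a copy of $W$ with degrees multiplied by $p$. Call its Witt coordinates $z_1,z_2,\ldots$, so that $z_i$ has degree $p^i$. By Lemma~\ref{lem.matrix} we have $\phi(\psi^mz)=p^{t-1}\psi^{m+1}x$. So $\phi$ represents $p^{t-1}F$ on Witt vectors, which is $V^{t-1}F^t$ mod $p$. That is,
\[
\phi(z_i)=0\quad(i<t),\qquad\phi(z_{t+i})=x_i^{p^t}\quad(i\geq0).
\]
The K\"unneth spectral sequence for the cofibre therefore has
\[
E^2=\Tor^{W'}(W,\Fp)=W/(x_0^{p^t},x_1^{p^t},\ldots)\otimes\Lambda(w_1,\ldots,w_{t-1}).
\]
This is generated in filtrations $0$ and $1$, so the spectral sequence collapses. The image $B=W/(x_0^{p^t},x_1^{p^t},\ldots)$ of $W$ is a Hopf subalgebra of $K_*\mathcal A_n$, and it maps isomorphically to the quotient by the odd elements. Lemma~\ref{lem.hopf}(a) gives the first isomorphism.

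Let $n=2t+1$. Continuing the cofibre sequence gives $\mathcal A_n\to\cU_{n+1}\to\cV_{n+1}$. The Amitsur complex of the first of these maps is the cobar construction, with terms $\cU_{n+1}\wedge\cV_{n+1}^{\wedge m}$. Its totalisation is $\mathcal A_n$. Indeed, the fibre $I$ of $\mathcal A_n\to\cU_{n+1}$ lies in degrees $j>0$, and the fibre of the map to the $m$th partial totalisation is the $(m+1)$st smash power of $I$ over $\mathcal A_n$, which lies in degrees $j>m$. We obtain a convergent spectral sequence
\[
E_2=\mathrm{Cotor}^W(W',\Fp)\ \Longrightarrow\ K_*\mathcal A_n .
\]
It is a spectral sequence of Hopf algebras, because the whole diagram is obtained by applying $S^n\odot-$ to a diagram of augmented algebras.

The map $W'\to W$ now represents $V^tF^{t+1}$, up to sign, so its dual represents $V^{t+1}F^t$. The calculation of $\Tor$ above shows that the dual of $E_2$ is $W'/(z_1^{p^t},z_2^{p^t},\ldots)$, tensored with an exterior algebra on classes of filtration one and degrees $1,p,\ldots,p^t$. Thus
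\[
E_2=C\otimes\Lambda(y_0,\ldots,y_t),\qquad C=\Fp[z_1,\ldots,z_t]\subseteq W'.
\]
All primitives have filtration at most one, so by Lemma~\ref{lem.hopf}(b) there are no further differentials. Hence $K_*\mathcal A_n\to W'$ has image $C$, and its kernel is generated by lifts of the odd classes $y_i$. Lemma~\ref{lem.hopf}(a) gives the second isomorphism. The four types are read off from these descriptions of $B$ and $C$ and the duality of $W$.
\end{proof}

\subsection{Morava $K$--theory for $S^2$ and $S^3$}

\begin{lemma}\label{lem.heighth}
Let $K=K(h)$. Then $K_*A(S^2)$ has type $([0,\infty],p)$, and
\[
K_*A(S^3)\cong C\otimes\Lambda(y_0,\ldots,y_h),
\]
where $y_i$ is an odd primitive of degree $p^i$ and $C^\vee$ has type $([1,\infty],p^h)$.
\end{lemma}

\begin{proof}
The algebra $A(S^n)$ is the associated graded of the filtration of $K(\Z,n)$ by the symmetric products $\Sym^j(S^n)$. For $n=2$ this is $\bigvee_jS^{2j}$, with binomial coefficients as the degrees of the products. So $K_*A(S^2)$ is a divided power algebra on one generator, which has the stated type.

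For $n=3$ we use cohomology. We have
\[
H^*(K(\Z,3);\Fp)=\Lambda(\eta_0,\eta_1,\ldots)\otimes\Fp[\delta_1,\delta_2,\ldots],
\]
where $\eta_0$ is the fundamental class, $\eta_{i+1}=P^{p^i}\eta_i$ and $\delta_i=\beta\eta_i$. By Nakaoka~\cite{Nak} and Milgram~\cite{Milgram}, $H^*(A(S^3);\Fp)$ is the associated graded of this Hopf algebra, and is free on the same primitive generators, with $\eta_i$ and $\delta_i$ in degree $j=p^i$. (The coproduct on $K(\Z,3)$ induced by the pinch map is homotopic to the diagonal.) Call the cohomological dimension minus $2j$ the \emph{offset}. It is $1$ for $\eta_i$ and $2$ for $\delta_i$.

The first differential in the Atiyah--Hirzebruch spectral sequence is a unit multiple of the Milnor operation $Q_h$~\cite{Yag}. Apply Milnor's relation~\cite{Milnor}
\[
P^mQ_a=Q_aP^m+Q_{a+1}P^{m-p^a},\qquad m=p^a+p^i,
\]
to $\eta_i$ in $K(\Z,3)$. Instability gives $(Q_a\eta_i)^p=Q_{a+1}\eta_{i+1}$, and hence
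\[
Q_h\eta_i=\delta_{i-h}^{p^h}\qquad(i>h).
\]
For $i\leq h$ we have $Q_h\eta_i=0$ in $A(S^3)$, as there is no primitive of degree $p^i$ and offset $2p^h$. It follows that $Q_h\delta_i=-\beta Q_h\eta_i=0$ for all $i$. The next page is therefore
\[
\Lambda(\eta_0,\ldots,\eta_h)\otimes\Fp[\delta_1,\delta_2,\ldots]/(\delta_1^{p^h},\delta_2^{p^h},\ldots).
\]
Its primitives have offset at most $2p^{h-1}$, so there are no more differentials.

Lift these generators to $K^*A(S^3)$, and let $D$ be the quotient by the odd elements. The monomials in the $\delta_i$ with exponents below $p^h$ form a basis of $D$. By Lemma~\ref{lem.hopf}(a) it remains to show that $D$ has type $([1,\infty],p^h)$.

Suppose inductively that $D_r=D/(\delta_1,\ldots,\delta_{r-1})$ has the Poincar\'e series~\eqref{eq.type}. For the filtration by offset, its associated graded is a quotient of the truncated polynomial algebra on $\delta_r,\delta_{r+1},\ldots$, and so is equal to it. Thus $\delta_r^{p^h-1}\neq0$. Every non-zero monomial of degree $p^{r+h}$ in this associated graded has fewer than $p^h$ factors, and so has offset below $2p^h$. Since $\delta_r^{p^h}$ has filtration at least $2p^h$, it vanishes in $D_r$. So $\delta_r$ has height $p^h$, and $D_{r+1}$ has the required series.
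\end{proof}

\section{Contractibility forces the differentials}

\subsection{The spectral sequence}

Let $X$ be a finite connected suspension. By Lemma~\ref{lem.linear}, the degree $j$ part of $P(X)$ is a filtered spectrum
\[
P_{j,0}\stackrel{\tau}{\longrightarrow}P_{j,1}\stackrel{\tau}{\longrightarrow}\cdots,
\]
which is constant from $b=j$ onwards and has contractible colimit when $j>0$. Its spectral sequence has
\[
E^1=K_*A(X)\otimes K_*A(\Sigma X),\qquad d^\ell\colon E^\ell_{j,b}\to E^\ell_{j,b-\ell},\qquad E^\infty=\Fp .
\]
The two factors of $E^1$ lie on the lines $b=0$ and $b=j$, and $d^\ell$ reverses parity. Since $K$ is homotopy commutative and has a K\"unneth isomorphism, the spectral sequence of a smash product over $\Sp[\tau]$ is the tensor product of the spectral sequences. As $P(X)$ is a cogroup in algebras, each $E^\ell$ is a Hopf algebra and $d^\ell$ is a derivation and coderivation.

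The module $M(X)$ is finite dimensional in each degree $j$, so it is a sum of modules $\Fp[\tau]/(\tau^\ell)$. A summand of length $\ell$ generated in weight $k$ contributes two classes to $E^1$, in weights $k+\ell$ and $k$, and these are joined by $d^\ell$. Hence:

\begin{lemma}\label{lem.profile}
The Poincar\'e series of the pages $E^1,E^2,\ldots$, by parity and weight $k=j+b$, form a profile of $X$.\qed
\end{lemma}

Only two kinds of differential will occur.

\medskip
\noindent\emph{First kind.} Let $B$ be an even Hopf algebra, $x\in B$ a primitive of height $N$, and $y$ an odd primitive. Give $B\otimes\Lambda(y)$ the differential with $dy=x$ and $dB=0$. Since $B$ is free over $\Fp[x]/(x^N)$, the homology is
\[
B/(x)\otimes\Lambda(x^{N-1}y),
\]
where the exterior factor is absent if $N=\infty$. The class $x^{N-1}y$ is primitive, being the odd class of least degree, so this is a tensor product of Hopf algebras.

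\medskip
\noindent\emph{Second kind.} This is the dual of the first. Let $C$ be an even Hopf algebra spanned in its least positive degree by $v$, and suppose the dual class $v^*\in C^\vee$ has height $N$. Dualising the differential $dw^*=v^*$ gives a differential on $C\otimes\Lambda(w)$ with $dv=w$. Its homology is
\[
\bigl(C^\vee/(v^*)\bigr)^\vee\otimes\Lambda(w'),\qquad |w'|=|w|+(N-1)|v|,
\]
where again the exterior factor is absent if $N=\infty$.

\medskip
In both of the calculations that follow $B$ denotes the even factor of $K_*A(S^n)$, and $C$ that of $K_*A(S^{n+1})$. We keep the notation $B_i$, $x_i$ for the successive quotients of $B$ and their lowest classes. We write $C_i\subseteq C$ for the duals of the successive quotients of $C^\vee$, and $v_i$ for the lowest class of $C_i$. Thus
\[
|x_i|=(p^i,0),\qquad|v_i|=(p^i,p^i).
\]
Every page will be a tensor product of some $B_r$, some $C_s$, and an exterior algebra on odd primitives. On such a page the even primitives and indecomposables lie on the lines $b=0$ and $b=j$. Lemma~\ref{lem.hopf}(b) then gives the following test.
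\begin{itemize}
\item[$(*)$] Let $d\neq0$ be an odd derivation and coderivation of bidegree $(0,-\ell)$. In the least degree in which $d\neq0$, either $d$ is non-zero on an odd generator with $b=\ell$, or $d$ maps an element of $C_s$ to an odd primitive with $j-b=\ell$.
\end{itemize}

\subsection{Odd dimensional spheres}

Let $n=2t+1$ and let $K$ be mod $p$ $K$--theory. By Lemma~\ref{lem.heightone},
\[
E^1=B\otimes C\otimes\Lambda(y_0,\ldots,y_t)\otimes\Lambda(w_1,\ldots,w_t),
\]
with $|y_i|=(p^i,0)$ and $|w_i|=(p^i,p^i)$. Here $B$ has type $([1,t],\infty)$ and $C^\vee$ has type $([0,t],\infty)$. Put $B_0=B$.

\begin{lemma}\label{lem.odd}
For $0\leq r\leq t$ and $p^{r-1}<\ell\leq p^r$, the page $E^\ell$ is the tensor product of $B_r\otimes C_r$ with the exterior algebra on those $y_i$ and $w_i$ having $i\geq r$. For $\ell>p^t$ it is $\Fp$.
\end{lemma}

\begin{proof}
Suppose $E^\ell$ has this form. By $(*)$ we have $d^\ell=0$ unless $\ell=p^r$. In degree $p^r$ the page has basis $x_r,y_r,v_r,w_r$, with $x_r$ and $w_r$ omitted if $r=0$. These classes must all die, so up to units
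\[
d^{p^r}v_r=y_r,\qquad d^{p^r}w_r=x_r .
\]
Subtract from $d^{p^r}$ the differentials of the second and first kinds with these values. The difference vanishes in degree $p^r$, and so is zero by $(*)$. The heights are infinite, so the homology has no new odd generators and is as claimed.
\end{proof}

\subsection{Even dimensional spheres}

In the remaining cases of Theorems~\ref{th.main} and~\ref{th.morava}, Lemmas~\ref{lem.heightone} and~\ref{lem.heighth} give
\[
E^1=B\otimes C\otimes\Lambda(y_0,\ldots,y_\mu)\otimes\Lambda(w_1,\ldots,w_{\lambda-1}),
\]
for the stated values of $\lambda$ and $\mu$. Now $|y_i|=(p^i,p^i)$ and $|w_i|=(p^i,0)$, while $B$ has type $([0,\infty],p^\lambda)$ and $C^\vee$ has type $([1,\infty],p^\mu)$. The heights are finite, so each differential creates a new odd generator and the process never stops.

Since $p\geq3$, induction on $i$ shows that
\begin{equation}\label{eq.bounds}
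p^{i-1}<g_i\leq p^i\quad(i\geq0),\qquad p^{i-1}<f_i\leq p^i\quad(i\geq1).
\end{equation}
In particular both sequences are strictly increasing in these ranges. Note also that $p^i-g_i$ is $f_{i-\mu}$ if $i>\mu$, and is zero if $0\leq i\leq\mu$.

\begin{lemma}\label{lem.even}
Let $r\geq0$ be least with $g_r\geq\ell$, and let $s\geq1$ be least with $f_s\geq\ell$. Then
\[
E^\ell\cong B_r\otimes C_s\otimes\Lambda(y_i\mid r\leq i<s+\mu)\otimes\Lambda(w_i\mid s\leq i<r+\lambda)
\]
as Hopf algebras, where $|y_i|=(p^i,g_i)$ and $|w_i|=(p^i,g_{i-\lambda})$. Up to units, the differentials are those of the first and second kinds with
\[
d^{g_i}y_i=x_i,\qquad d^{f_i}v_i=w_i .
\]
\end{lemma}

\begin{proof}
For $\ell=1$ we have $r=0$ and $s=1$, and the page is as described. Suppose this holds for $E^\ell$. The test $(*)$ allows four possibilities:
\[
\begin{array}{lll}
y_i\to B_r,&\text{of length }g_i,&\text{with }i\geq r;\\
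C_s\to w_i,&\text{of length }f_i,&\text{with }i\geq s;\\
w_i\to B_r,&\text{of length }g_{i-\lambda},&\text{with }i-\lambda<r;\\
C_s\to y_i,&\text{of length }f_{i-\mu}\text{ or }0,&\text{with }i-\mu<s.
\end{array}
\]
By the choice of $r$ and $s$ the last two have length less than $\ell$. The first has length $\ell$ only if $i=r$ and $\ell=g_r$, and the second only if $i=s$ and $\ell=f_s$. Subtracting suitable multiples of the two basic differentials and applying $(*)$ again, we find
\[
d^\ell=c\,d'+c'd''\qquad(c,c'\in\Fp).
\]
Here $d'$ is of the first kind, with $d'y_r=x_r$, and occurs only if $\ell=g_r$. Likewise $d''$ is of the second kind, with $d''v_s=w_s$, and occurs only if $\ell=f_s$.

Suppose $\ell=g_r$. By~\eqref{eq.bounds}, $s$ is $r$ or $r+1$. So the degree $p^r$ part of $E^\ell$ has basis $x_r,y_r$, together with $v_r,w_r$ if $s=r$. The class $x_r$ has $b=0$, so it can die only by being hit, on this page or a later one. The source must be an odd class with $b\geq\ell$. Since $w_r$ has $b=g_{r-\lambda}<\ell$, the source is $y_r$, and $c\neq0$.

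Suppose $\ell=f_s$. Then $r$ is $s$ or $s+1$, and the degree $p^s$ part has basis $v_s,w_s$, together with $x_s,y_s$ if $r=s$. The class $v_s$ has $b=j$ and cannot be hit. It must therefore map to an odd class with $j-b\geq\ell$. For $y_s$ we have $j-b=p^s-g_s<\ell$, so the target is $w_s$, and $c'\neq0$.

The differentials $d'$ and $d''$ act on different tensor factors, so we may take their homology separately even when $g_r=f_s$. The first replaces $B_r\otimes\Lambda(y_r)$ by $B_{r+1}\otimes\Lambda(w_{r+\lambda})$, where
\[
|w_{r+\lambda}|=|y_r|+(p^\lambda-1)|x_r|=(p^{r+\lambda},g_r).
\]
The second replaces $C_s\otimes\Lambda(w_s)$ by $C_{s+1}\otimes\Lambda(y_{s+\mu})$, where
\[
|y_{s+\mu}|=|w_s|+(p^\mu-1)|v_s|=(p^{s+\mu},\,g_{s-\lambda}+p^{s+\mu}-p^s)=(p^{s+\mu},g_{s+\mu}).
\]
This is the stated description of $E^{\ell+1}$.
\end{proof}

\subsection{Ranks and inclusions}

\begin{proof}[Proof of Theorems~\ref{th.main} and~\ref{th.morava}]
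An element of $B$ of degree $j$ has weight $j$, and an element of $C$ of degree $j$ has weight $2j$. By~\eqref{eq.type}, the pages in Lemma~\ref{lem.odd} have Poincar\'e series~\eqref{eq.odd}. For the pages in Lemma~\ref{lem.even} the products~\eqref{eq.type} telescope, and we obtain~\eqref{eq.even}. Now apply Lemma~\ref{lem.profile}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.susp}]
The first statement follows from Corollary~\ref{cor.wedge} and Theorem~\ref{th.split}. The corollary also shows that $M(X)\cong M(X')$. Since $P(Y\vee Z)\simeq P(Y)\wedge_{\Sp[\tau]}P(Z)$, each page for $X'$ is the tensor product of the corresponding pages for its spheres, and the Poincar\'e series multiply.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.growth}]
Put $\eps=1$, and let $N$ be the number of factors in the denominator of $\Phi_1$. This is $n$ in Theorem~\ref{th.main} and $h+1$ in Theorem~\ref{th.morava}. The case $N=1$ is the circle, so assume $N\geq2$.

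For the upper bound it suffices to consider $M(X)$. A summand with length in $(p^{r-1},p^r]$ that is non-zero in weight $k$ has its generator in a weight in $(k-p^r,k]$. This generator appears on the first page $E^\ell$ with $\ell>p^{r-1}$, and so has weight at least $p^r$. The series of that page is a sum of at most $2^N$ monomials, divided by at most $N$ factors $1-q^a$ with $p^r\mid a$. There are thus at most $2^N(1+k/p^r)^{N-1}$ such summands. Summing over those $r$ with $p^r\leq k$ gives $O(k^{N-1})$.

For the lower bound keep only the term $\ell=1$ of~\eqref{eq.series}, which is $1+q$ times the series of the image of $d^1$. For an odd sphere this term is $q\Phi_2/(1-q)$. For an even sphere the image contains $x_0B\otimes C$, whose series is $q+\cdots+q^{p^\lambda-1}$ divided by $N$ factors, one of which is $1-q^p$. In both cases the term dominates, coefficient by coefficient, a series
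\[
\frac{q}{(1-q)(1-q^{a_1})\cdots(1-q^{a_{N-1}})},
\]
and the coefficients of this are asymptotic to a positive multiple of $k^{N-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.delay}]
By Theorem~\ref{th.split}, $\rK_*(\exp_kX)=M(X)_k\oplus M(X)_{k-1}$. The inclusion in $\exp_{k+m}X$ acts on these summands by $\tau^m$ and $\tau^m$ if $m$ is even, and by $\tau^{m-1}$ and $\tau^{m+1}$ if $m$ is odd. It therefore vanishes for all $k$ exactly when $\tau^{2\lfloor m/2\rfloor}M(X)=0$. For $X=S^{2t+1}$ the longest summand has the odd length $p^t$, by Lemma~\ref{lem.odd}, so the condition is $m\geq p^t+1$. For an even sphere Lemma~\ref{lem.even} gives a summand of length $g_i>p^{i-1}$ for every $i$.
\end{proof}

\end{document}
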